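# Vapnik–Chervonenkis classes without large margin representations in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the upper half-planes of $\mathbb R^2$, a class of VC dimension two, cannot be realized with positive margin by linear functionals on any Banach space of nontrivial type. These are exactly the spaces in which a margin guarantees learnability, so not every learnable class of sets is a large margin class in such a space. On a grid of mesh $1/N$, the margin is at most a negative power of $N$. Dimension two is the smallest possible, as every class of dimension one has a representation in a space of type 2. It follows that the type 2 operator associated with a VC class need not factor through a space of nontrivial type, even approximately. The proof rests on a smoothing estimate for the Radon transform of vector-valued functions.

## 1. Introduction

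There are two standard ways to show that a family of classifiers can be learned from samples. The first is combinatorial: one bounds its Vapnik–Chervonenkis (VC) dimension [18]. The second is geometric: one maps the data into the unit ball of a normed space in such a way that every classifier becomes a bounded linear functional, separating the two labels by a fixed margin. The geometric approach underlies the perceptron, support vector machines and their Banach space variants [7], and its guarantees do not depend on the dimension of the space.

It is natural to ask whether the second approach is as general as the first. For Hilbert spaces it is not [2, 8]. However, margins yield guarantees in a much larger family of spaces, and some of these accommodate the simplest counterexample, the class of half-lines. This paper settles the question for the whole family.

Let $\mathcal C$ be a family of subsets of a set $\mathcal X$. Its *VC dimension* is the supremum of the sizes of finite sets $A\subseteq\mathcal X$ all of whose subsets have the form $A\cap C$ with $C\in\mathcal C$. Write $B(E)$ for the closed unit ball of a Banach space $E$. Spaces are real unless stated otherwise.

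**Definition.** A *representation* of $\mathcal C$ in $E$ with *margin* $\gamma>0$ is a pair of maps $f:\mathcal X\to B(E)$ and $g:\mathcal C\to B(E^*)$ such that

$$
\langle f(x),g(C)\rangle\ge\gamma\ \text{ if }x\in C,\qquad
\langle f(x),g(C)\rangle\le-\gamma\ \text{ if }x\notin C .
$$

No continuity or measurability is required of $f$ or $g$.

Every family has a representation in $\ell^1(\mathcal X)$, so some restriction on $E$ is needed. For $1<p\le2$, the space $E$ has *type $p$* with constant $T$ if

$$
\Big(\mathbb E\Big\|\sum_i\varepsilon_iv_i\Big\|^2\Big)^{1/2}\le T\Big(\sum_i\|v_i\|^p\Big)^{1/p}
$$

for all finite sequences $(v_i)$ in $E$, where the $\varepsilon_i$ are independent uniform signs. It has *nontrivial type* if this holds for some $p>1$ and $T<\infty$. The following result identifies nontrivial type as the right restriction.

**Theorem A** (Pisier [15]; see also Gurvits [9]). *If $E$ has nontrivial type, then every family with a representation in $E$ has finite VC dimension, bounded in terms of $E$ and the margin. Otherwise, every family of subsets of a finite set has a representation in $E$ with margin $1/2$.*

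The question is therefore whether every class of finite VC dimension has a representation in some Banach space of nontrivial type, which may depend on the class.

### 1.1. Principal result

The answer is negative, already for the class $\mathcal H$ of upper half-planes

$$
H_{a,b}=\{(x,y)\in\mathbb R^2:y>ax+b\},\qquad a,b\in\mathbb R,
$$

which has VC dimension two. For an integer $N\ge1$, let $G_N=(N^{-1}\mathbb Z\cap[-3,3])^2$. The next theorem is proved in Sections 2 and 3.

**Theorem 1.** *For every $1<p\le2$ and $T\ge1$ there are $\alpha>0$ and $K<\infty$ with the following property. Let $E$ have type $p$ with constant $T$, and let $f:G_N\to B(E)$ and $g:G_N\to B(E^*)$ satisfy*

$$
\begin{aligned}
\langle f(x,y),g(a,b)\rangle&\ge\gamma&&\text{if }\ y-ax-b\ge1/N,\\
\langle f(x,y),g(a,b)\rangle&\le-\gamma&&\text{if }\ y-ax-b\le-1/N.
\end{aligned}\tag{1}
$$

*Then $\gamma\le KN^{-\alpha}$. In particular, $\mathcal H$ has no representation in any Banach space of nontrivial type.*

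Together with Theorem A, this shows that a space which represents the half-planes also represents every finite class, whatever its VC dimension, with margin $1/2$.

The polynomial form of the bound cannot be improved. In $\ell^p(G_N)$, the coordinate vectors and normalized sign vectors give margin $|G_N|^{-(1-1/p)}$. This example also shows that $\alpha$ must tend to zero as $p\to1$.

### 1.2. Classes of dimension one

No example of smaller VC dimension exists. The following statement is a consequence of a construction of Pisier and Xu [17], and is proved in Section 4.1.

**Proposition 1.** *Every class of VC dimension at most one has a representation in a space of type 2. The margin and the type constant may be taken to be absolute constants.*

### 1.3. Consequences

#### 1.3.1. Operators and spaces of functions

A class $\mathcal C$ determines an operator $J_{\mathcal C}:\ell^1(\mathcal X)\to\ell^\infty(\mathcal C)$ by $(J_{\mathcal C}\mu)(C)=\mu(C)$. Pisier [16] proved that $\mathcal C$ has finite VC dimension if and only if $J_{\mathcal C}$ is an operator of type 2. For half-lines, this operator factors through a *space* of type 2, which is the setting of the central limit theorem of Hoffmann-Jørgensen and Pisier [10]. Part (a) below rules out any such factorization for half-planes. Part (b) concerns function spaces that contain the units of a sigmoidal neural network.

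**Proposition 2.** (a) *No operator $J:\ell^1(\mathbb R^2)\to\ell^\infty(\mathcal H)$ with $\|J-J_{\mathcal H}\|<1/2$ factors through a space of nontrivial type.*

(b) *Let $\sigma:\mathbb R\to\mathbb R$ have distinct finite limits at $\pm\infty$, and let $\Omega\subseteq\mathbb R^d$, $d\ge2$, have nonempty interior. Let $E$ be a Banach space of functions on $\Omega$ whose point evaluations are uniformly bounded. If the functions $z\mapsto\sigma(w\cdot z+c)$, with $w\in\mathbb R^d$ and $c\in\mathbb R$, form a bounded subset of $E$, then $E$ does not have nontrivial type.*

#### 1.3.2. Smoothly parametrized classes

Let $P$ be a $C^\infty$ real function defined near $(x_0,\theta_0)\in\mathbb R^d\times\mathbb R^k$. Suppose that $P(x_0,\theta_0)=0$ and that both partial differentials $P_x$ and $P_\theta$ are nonzero there. For neighborhoods $V$ of $x_0$ and $W$ of $\theta_0$, let $\mathcal C(V,W)$ consist of the sets $\{x\in V:P(x,\theta)>0\}$ with $\theta\in W$. Locally, the only representable classes of this kind are thresholds of a single feature.

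**Proposition 3.** *The following are equivalent.*

(i) *For some $V$ and $W$, the class $\mathcal C(V,W)$ has a representation in a space of nontrivial type.*

(ii) *For some $V$ and $W$, there are smooth functions $u$ on $V$ and $v$ on $W$ such that $P(x,\theta)>0$ if and only if $u(x)>v(\theta)$.*

### 1.4. Related work

Ben-David, Eiron and Simon [2] showed by counting that there are classes of small VC dimension with only very small margins in Hilbert space. Forster, Schmitt, Simon and Suttorp [8] found that the best Hilbert space margin for half-lines on $n$ points has order $1/\log n$. By work of James [11], half-lines have no representation in any uniformly convex space either. This obstruction disappears under the weaker assumption of nontrivial type: James [12] constructed nonreflexive spaces of type 2, and Pisier and Xu [17] obtained such spaces by interpolation.

Ashlagi, Livni, Moran and Waknine [1] studied the corresponding question for classes of real-valued functions. They gave a negative answer by showing that sample complexity in a Banach space, when finite, is polynomial in the inverse margin. An argument based on rates cannot apply to a VC class, whose operator $J_{\mathcal C}$ has type 2.

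The closest work in method is that of Lafforgue [13] on strong property (T). He combined the fast Fourier transform with Bourgain's theorem [3] to compare averages over neighboring lines in planes over non-Archimedean local fields, for all spaces of nontrivial type. His paper is not concerned with VC classes, but his estimate can be used to produce a $p$-adic class with no representation. We follow his strategy of gaining a constant factor at each scale.

Over the real numbers, the exact decompositions provided by an ultrametric are not available. De la Salle [6] obtained estimates of this kind on the sphere under additional geometric hypotheses, such as closeness of the type and cotype exponents. Oppenheim [14] and de Laat and de la Salle [5] used Heisenberg groups to treat uniformly convex spaces. Our substitute for the ultrametric combines a restriction to narrow frequency bands with an expansion of the kind used in butterfly algorithms for oscillatory integrals [4].

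### 1.5. Overview

Average the pairing in (1) over all points and lines with $y-ax-b=t$. The result changes by at least $2\gamma$ as $t$ crosses an interval of length $O(1/N)$. We show that, in a space of nontrivial type, such an average is Hölder continuous in $t$, with constants that do not depend on $f$ and $g$.

Section 2 contains the main estimate, which concerns a group of isometries whose generator is close to a scalar. In Section 3 we note that translations have this property on each narrow frequency band, sum over the bands, and deduce Theorem 1. Propositions 1–3 are proved in Section 4, and two auxiliary lemmas in the Appendix.

## 2. Groups with a nearly scalar generator

Write $e(t)=e^{2\pi it}$ and fix $\kappa=10^{-4}$. The type assumption is used only through the following result.

**Theorem B** (Bourgain [3]). *If $Y$ is a complex Banach space of nontrivial type, then there are $q\in(1,2]$ and $M<\infty$ such that every finite sequence $(v_j)$ in $Y$ satisfies*

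$$
\Big(\int_0^1\Big\|\sum_je(ju)v_j\Big\|^2du\Big)^{1/2}\le M\Big(\sum_j\|v_j\|^q\Big)^{1/q}.
$$

The form that we need is derived in the Appendix.

**Lemma 1.** *For every $p\in(1,2]$ and $T\ge1$ there is an integer $m\ge4$ such that, in every complex Banach space of type $p$ with constant $T$, all vectors $v_0,\dots,v_{m-1}$ satisfy*

$$
\Big(\int_0^1\Big\|\frac1m\sum_{j=0}^{m-1}e(ju)v_j\Big\|^2du\Big)^{1/2}
\le\kappa\Big(\frac1m\sum_{j=0}^{m-1}\|v_j\|^2\Big)^{1/2}.\tag{2}
$$

Let $Y$ be a complex Banach space, and let $D$ be a bounded operator on $Y$ such that $U(t)=e^{tD}$ is an isometry for every real $t$. For $\mu,a\in\mathbb R$ and $F\in L^2([0,1];Y)$, define

$$
(S_\mu F)(a)=\int_0^1U(\mu ax)F(x)\,dx .
$$

Let $A(\mu)$ be the norm of $S_\mu$ as an operator on $L^2([0,1];Y)$. The triangle inequality gives $A(\mu)\le1$.

**Proposition 4.** *Suppose that (2) holds in $Y$ for some $m\ge4$, and that $\|D-2\pi iI\|\le\kappa/m$. Then, with $\alpha=\log2/\log m$,*

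$$
A(\mu)\le2|\mu|^{-\alpha}\qquad\text{for all }|\mu|\ge1 .
$$

**Remarks.** The hypothesis makes $U(t)$ close to the scalar $e(t)$ only for $|t|\le m$, whereas $S_\mu$ involves times as large as $|\mu|$. The proof is arranged so that the approximation is used only at short times. At long times we use only that $U(t)$ is an isometry.

**Proof of Proposition 4.** We begin with two lemmas.

**Lemma 2.** *For every interval $I$ of length one,*

$$
\int_I\|(S_\mu F)(a)\|^2da\le A(\mu)^2\|F\|^2 .
$$

*In particular, $A(-\mu)=A(\mu)$.*

*Proof.* We have $(S_\mu F)(a_0+a)=(S_\mu\tilde F)(a)$, where $\tilde F(x)=U(\mu a_0x)F(x)$ has the same norm as $F$. The last assertion follows from $(S_{-\mu}F)(a)=(S_\mu F)(-a)$. ∎

**Lemma 3.** *All vectors $v_0,\dots,v_{m-1}\in Y$ satisfy*

$$
\Big(\int_0^1\Big\|\frac1m\sum_{j=0}^{m-1}U(ju)v_j\Big\|^2du\Big)^{1/2}
\le2\kappa\Big(\frac1m\sum_{j=0}^{m-1}\|v_j\|^2\Big)^{1/2}.
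$$

*Proof.* The derivative of $e(-t)U(t)$ is $e(-t)U(t)(D-2\pi iI)$, which has norm at most $\kappa/m$. Hence $\|U(t)-e(t)I\|\le\kappa$ for $0\le t\le m$. Replacing $U(ju)$ by $e(ju)$ therefore changes the left side by at most $\kappa m^{-1}\sum_j\|v_j\|$. Now apply (2) and the Cauchy–Schwarz inequality. ∎

**Passage from $\mu$ to $m\mu$.** We claim that

$$
A(m\mu)\le\tfrac12A(\mu)\qquad\text{for all }\mu\ge1.\tag{3}
$$

Fix $\mu\ge1$ and $F\in L^2([0,1];Y)$. For $0\le j<m$ and $s\in[0,1]$, put $F_j(s)=F((j+s)/m)$. Then

$$
\frac1m\sum_j\|F_j\|^2=\|F\|^2,\qquad
(S_{m\mu}F)(a)=\frac1m\sum_j\int_0^1U\big(\mu a(j+s)\big)F_j(s)\,ds .
$$

Write $a=c+u/\mu$, with $(c,u)$ in the rectangle $Q=[-1,1]\times[0,1]$. The argument of $U$ becomes

$$
\mu a(j+s)=\mu cj+\mu cs+ju+us .
$$

We separate the variables in the last term by means of the series $U(us)=\sum_{n\ge0}u^ns^nD^n/n!$, which converges in operator norm uniformly for $u,s\in[0,1]$. Define

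$$
F_{j,n}(s)=s^nF_j(s),\qquad v_{j,n}(c)=U(\mu cj)\,(S_\mu F_{j,n})(c).
$$

As $D$ and the operators $U(t)$ commute,

$$
(S_{m\mu}F)(c+u/\mu)=\sum_{n\ge0}\frac{u^nD^n}{n!}\,V_n(c,u),
\qquad V_n(c,u)=\frac1m\sum_jU(ju)v_{j,n}(c).\tag{4}
$$

The vectors $v_{j,n}(c)$ do not depend on $u$. We may therefore apply Lemma 3 for each fixed $c$, followed by Lemma 2 on $[-1,0]$ and $[0,1]$. Since $\|F_{j,n}\|\le\|F_j\|$, this gives

$$
\int_Q\|V_n\|^2
\le\frac{4\kappa^2}m\sum_j\int_{-1}^1\|(S_\mu F_{j,n})(c)\|^2dc
\le8\kappa^2A(\mu)^2\|F\|^2.\tag{5}
$$

For every $u\in[0,1]$ the interval $[-1,1]+u/\mu$ contains $[0,1]$, because $\mu\ge1$. Thus the norm of $S_{m\mu}F$ in $L^2([0,1];Y)$ is at most the norm of the left side of (4) in $L^2(Q;Y)$. By (5) and the triangle inequality,

$$
\|S_{m\mu}F\|\le\sqrt8\,\kappa\,e^{\|D\|}A(\mu)\|F\| .
$$

As $\|D\|<7$ and $\sqrt8\,e^7\kappa<1/2$, this proves (3).

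**Iteration.** Given $\mu\ge1$, choose an integer $n\ge0$ with $m^n\le\mu<m^{n+1}$. Applying (3) $n$ times,

$$
A(\mu)\le2^{-n}A(\mu/m^n)\le2^{-n}\le2\mu^{-\alpha}.
$$

Negative $\mu$ are covered by Lemma 2. This completes the proof of Proposition 4. ∎

## 3. Reductions and proof of Theorem 1

For a Banach space $E$ and $F\in L^2([0,1]\times\mathbb R;E)$, define

$$
(RF)(a,b)=\int_0^1F(x,ax+b)\,dx,\qquad(\tau_tF)(x,y)=F(x,y+t).
$$

Put $Y=L^2(\mathbb R;E)$ and regard $F$ as an element of $L^2([0,1];Y)$. Using $\tau_t$ also for translation of functions on $\mathbb R$, we have $(RF)(a)=\int_0^1\tau_{ax}F(x)\,dx$. In particular, $R$ is a contraction on $L^2([0,1];Y)$.

**Proposition 5.** *If $E$ has type $p>1$ with constant $T$, then*

$$
\|R\tau_t-R\|\le K_0|t|^\alpha\qquad\text{for all }t\in\mathbb R,
$$

*where $\alpha>0$ and $K_0<\infty$ depend only on $p$ and $T$.*

The next lemma, proved in the Appendix, reduces this statement to Proposition 4. We use the convention $\hat w(\xi)=\int w(y)e(-\xi y)\,dy$. Suppose that $E$ is complex, and let $0<\eta<1$ and $\lambda\ne0$. Let $Y_\lambda$ be the closed linear span of the convolutions $w*v$, where $v\in Y$ and $w$ is a Schwartz function with $\hat w$ supported in

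$$
I_\lambda=\{\xi:|\xi-\lambda|\le\eta|\lambda|\}.
$$

This subspace is invariant under translations.

**Lemma 4.** *There is a bounded operator $D$ on $Y_\lambda$ such that $\tau_{t/\lambda}=e^{tD}$ on $Y_\lambda$ for all real $t$, and $\|D-2\pi iI\|\le c_0\eta$. Here $c_0\ge1$ is an absolute constant.*

**Proof of Proposition 5.** The complexification of $E$, with norm $\|v+iw\|=\sup_\phi\|v\cos\phi-w\sin\phi\|$, contains $E$ isometrically and has type $p$ with constant $\sqrt2\,T$. We may thus assume that $E$ is complex. Take $m$ from Lemma 1, and set

$$
\alpha=\frac{\log2}{\log m}\le\frac12,\qquad\eta=\frac\kappa{c_0m}.
$$

Squaring (2) and integrating over $\mathbb R$ shows that (2) holds in $Y$, and hence in every $Y_\lambda$.

Let $|\lambda|\ge1$. On $L^2([0,1];Y_\lambda)$, the operator $R$ equals the operator $S_\lambda$ of the group $U(t)=\tau_{t/\lambda}$. By Lemma 4, Proposition 4 applies to this group. Consequently, for every Schwartz function $w$ with $\hat w$ supported in $I_\lambda$,

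$$
\|R(w*F)\|\le2|\lambda|^{-\alpha}\|w\|_1\|F\|,\tag{6}
$$

where the convolution is taken in the variable $y$.

Let $r=\sqrt{1+\eta}$. Choose an even $C^\infty$ function $\beta$ that equals one on $[-1,1]$ and vanishes outside $[-r,r]$. Define Schwartz functions $\psi$ and $\psi_\pm$ by

$$
\hat\psi=\beta,\qquad
\hat\psi_\pm(\xi)=\mathbf 1_{\{\pm\xi>0\}}\big(\beta(\xi/r)-\beta(\xi)\big),
$$

and put $\psi_{\pm,n}(y)=r^n\psi_\pm(r^ny)$ for $n\ge0$. The transform of $\psi_{\pm,n}$ is supported in $\pm[r^n,r^{n+2}]\subseteq I_{\pm r^n}$. Moreover,

$$
\psi(y)+\sum_{n<L}\sum_\pm\psi_{\pm,n}(y)=r^L\psi(r^Ly),
$$

which is an approximate identity as $L\to\infty$. It follows that

$$
(\tau_t-I)F=(\tau_t\psi-\psi)*F+\sum_{n\ge0}\sum_\pm(\tau_t\psi_{\pm,n}-\psi_{\pm,n})*F,\tag{7}
$$

with convergence in $L^2$.

Every Schwartz function satisfies $\|\tau_tw-w\|_1\le\min\{2\|w\|_1,|t|\,\|w'\|_1\}$. Hence there is a constant $K_1$, depending only on $\eta$, such that

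$$
\|\tau_t\psi-\psi\|_1\le K_1|t|,\qquad
\|\tau_t\psi_{\pm,n}-\psi_{\pm,n}\|_1\le K_1\min\{1,|t|r^n\}.
$$

Apply $R$ to (7), using $\|R\|\le1$ for the first term and (6) for the others. This yields

$$
\|R\tau_t-R\|\le K_1|t|+4K_1\sum_{n\ge0}r^{-n\alpha}\min\{1,|t|r^n\}.
$$

For $0<|t|\le1$, split the sum at $r^n=1/|t|$. Since $0<\alpha<1$, both parts are geometric series bounded by a constant multiple of $|t|^\alpha$. For $|t|>1$, the bound $\|R\tau_t-R\|\le2$ suffices. ∎

### 3.1. Proof of Theorem 1

Since $\gamma\le1$, we may assume that $N\ge4$. For a real number $s$, write $\bar s=\lfloor Ns\rfloor/N$. Define step functions

$$
F(x,y)=f(\bar x,\bar y)\ \text{ on }[0,1]\times[-1,3],\qquad
G(a,b)=g(\bar a,\bar b)\ \text{ on }[0,1]^2,
$$

and extend $F$ by zero to $[0,1]\times\mathbb R$. Then $\|F\|\le2$ in $L^2$, and $G$ takes values in $B(E^*)$. Let

$$
\varphi(t)=\int_{[0,1]^3}\langle F(x,ax+b+t),G(a,b)\rangle\,dx\,da\,db
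=\int_{[0,1]^2}\langle R\tau_tF,G\rangle .
$$

By Proposition 5 and the Cauchy–Schwarz inequality,

$$
|\varphi(t)-\varphi(t')|\le2K_0|t-t'|^\alpha.\tag{8}
$$

Suppose that $x,a,b\in[0,1]$, $|t|\le1$ and $y=ax+b+t$. Then $y\in[-1,3]$, and

$$
\bar y-\bar a\bar x-\bar b=t+(\bar y-y)+(ax-\bar a\bar x)+(b-\bar b)\in[t-1/N,\ t+3/N].
$$

By (1), the integrand defining $\varphi(t)$ is at least $\gamma$ when $t=4/N$, and at most $-\gamma$ when $t=-4/N$. Thus (8) gives

$$
2\gamma\le\varphi(4/N)-\varphi(-4/N)\le2K_0(8/N)^\alpha,
$$

as required. A representation of $\mathcal H$ would satisfy (1) with the same $\gamma>0$ for every $N$, which is impossible. ∎

## 4. Proofs of the results for dimension one, operators and smooth classes

### 4.1. Proof of Proposition 1

Let $v_1$ be the space of real sequences of bounded variation, with norm $|u_1|+\sum_n|u_{n+1}-u_n|$. Pisier and Xu [17] constructed a Banach space $E_0$ of type 2 with continuous inclusions $v_1\subseteq E_0\subseteq\ell^\infty$. Let $L$ bound the norms of both inclusions.

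Suppose first that $\mathcal X$ is finite and $\mathcal C$ is nonempty. Fix $C_0\in\mathcal C$, and let

$$
\mathcal S_x=\{C\in\mathcal C:x\in C\,\triangle\,C_0\}.
$$

None of these sets contains $C_0$. Any two of them are nested or disjoint, since otherwise all four patterns would occur on the corresponding two points. A depth-first ordering of this nested structure gives an enumeration $C_1,\dots,C_l$ of $\mathcal C$ in which every $\mathcal S_x$ is an interval.

For $n\le l$, put $u_x(n)=1$ if $x\in C_n$ and $u_x(n)=-1$ otherwise. For $n>l$, put $u_x(n)=u_x(l)$. This sequence changes sign at most twice, so its $v_1$ norm is at most 5. Let $f(x)=u_x/(5L)$, and let $g(C_n)$ be $L^{-1}$ times the $n$th coordinate functional. This is a representation in $E_0$ with margin $1/(5L^2)$.

For general $\mathcal X$, choose such a representation $(f_A,g_A)$ of the traces of $\mathcal C$ on each finite $A\subseteq\mathcal X$, and set $f_A(x)=0$ for $x\notin A$. Take an ultrafilter on the finite subsets of $\mathcal X$ that contains $\{A:x\in A\}$ for every $x$. The families $(f_A(x))_A$ and $(g_A(C\cap A))_A$ define a representation with the same margin in the corresponding ultrapower of $E_0$. The ultrapower has the same type 2 constant as $E_0$. ∎

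### 4.2. Proof of Proposition 2

We first observe that a fixed offset can be removed. Suppose that the values of $f$ and $g$ have norm at most $L$, and that their pairing is at least $c+\delta$ on positive pairs and at most $c-\delta$ on negative pairs. In $E\oplus_2\mathbb R$, the maps $(f,1)$ and $(g,-c)$, after normalization, have margin

$$
\delta\big((L^2+1)(L^2+c^2)\big)^{-1/2}.
$$

The space $E\oplus_2\mathbb R$ has nontrivial type whenever $E$ does.

(a) Suppose that $J=J_2J_1$, with bounded operators $J_1:\ell^1(\mathbb R^2)\to E$ and $J_2:E\to\ell^\infty(\mathcal H)$. Let $f(z)=J_1\delta_z$, and let $g(H)$ be the functional $v\mapsto(J_2v)(H)$. These maps are bounded, and

$$
|\langle f(z),g(H)\rangle-\mathbf 1_H(z)|\le\|J-J_{\mathcal H}\|<1/2 .
$$

Removing the offset $c=1/2$ gives a representation of $\mathcal H$. By Theorem 1, $E$ cannot have nontrivial type.

(b) Replacing $\sigma$ by $-\sigma$ if necessary, write its limits at $+\infty$ and $-\infty$ as $c+2\delta$ and $c-2\delta$, with $\delta>0$. Choose an injective affine map $\iota:\mathbb R^2\to\mathbb R^d$ that sends $[-3,3]^2$ into $\Omega$. For each $(x,y)$ there is an affine function $\ell_{x,y}$ on $\mathbb R^d$ with $\ell_{x,y}(\iota(a,b))=y-ax-b$.

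Given $N$, let $f(x,y)=\sigma(s\,\ell_{x,y}(\cdot))$, and let $g(a,b)$ be evaluation at $\iota(a,b)$. For large $s$, the pairing is at least $c+\delta$ when $y-ax-b\ge1/N$, and at most $c-\delta$ when $y-ax-b\le-1/N$. The norms of $f$ and $g$ are bounded independently of $s$ and $N$. After removal of the offset, (1) therefore holds with a margin independent of $N$, and Theorem 1 applies. ∎

### 4.3. Proof of Proposition 3

Under (ii), the sets in $\mathcal C(V,W)$ are linearly ordered by inclusion, so (i) follows from Proposition 1.

Assume (i). Shrinking $V$ and $W$, we may suppose that they are open and that $P_x$ and $P_\theta$ do not vanish on $V\times W$. Let $Z$ be the hypersurface $\{P=0\}$ in $V\times W$. We claim that, at every point of $Z$,

$$
P_{x\theta}(\xi,\zeta)=0\qquad\text{whenever }P_x\xi=0\text{ and }P_\theta\zeta=0.\tag{9}
$$

Suppose that (9) fails at $(x_*,\theta_*)\in Z$, and normalize the vectors so that $P_{x\theta}(\xi,\zeta)=-1$. Choose $\xi'$ and $\zeta'$ with $P_x\xi'=P_\theta\zeta'=1$. Put $q=\frac12P_{xx}(\xi,\xi)$ and $q'=\frac12P_{\theta\theta}(\zeta,\zeta)$, and define

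$$
\begin{aligned}
x_\delta(s,y)&=x_*+\delta s\,\xi+\delta^2(y-qs^2)\,\xi',\\
\theta_\delta(a,b)&=\theta_*+\delta a\,\zeta-\delta^2(b+q'a^2)\,\zeta'.
\end{aligned}
$$

By Taylor's formula,

$$
\delta^{-2}P\big(x_\delta(s,y),\theta_\delta(a,b)\big)\longrightarrow y-as-b\qquad(\delta\to0),
$$

uniformly on bounded sets. For each $N$ and all sufficiently small $\delta>0$, composing the representation in (i) with $x_\delta$ and $\theta_\delta$ gives maps that satisfy (1), with the original margin. This contradicts Theorem 1 and proves (9).

Let $\omega$ be the restriction to $Z$ of the one-form $P_x\,dx$. It vanishes nowhere, and its kernel is $\mathcal K=\ker P_x\oplus\ker P_\theta$. By (9), its differential vanishes on $\mathcal K$:

$$
d\omega\big((\xi_1,\zeta_1),(\xi_2,\zeta_2)\big)=P_{x\theta}(\xi_2,\zeta_1)-P_{x\theta}(\xi_1,\zeta_2)=0 .
$$

The Frobenius theorem therefore provides, near $(x_0,\theta_0)$, a smooth real function $h$ on $Z$ with $\ker dh=\mathcal K$.

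The projections of $Z$ to $\mathbb R^d$ and to $\mathbb R^k$ are submersions whose fibers are tangent to $\mathcal K$. Hence, locally, $h(x,\theta)=u(x)=v(\theta)$ on $Z$, where $u$ and $v$ are smooth and have nonzero differentials. The function $u(x)-v(\theta)$ vanishes on $Z$ and has nonzero differential, so near $(x_0,\theta_0)$ it is the product of $P$ and a nonvanishing smooth function. Changing the signs of both $u$ and $v$ if necessary gives (ii). ∎

## Appendix

### A.1. Proof of Lemma 1

Suppose that for every $m\ge4$ there is a complex space $Y_m$, of type $p$ with constant $T$, in which (2) fails. Let $Y$ be the $\ell^2$ direct sum of these spaces. For vectors $v_i=(v_i^m)_m$ in $Y$, Minkowski's inequality with exponent $2/p\ge1$ gives

$$
\mathbb E\Big\|\sum_i\varepsilon_iv_i\Big\|^2
\le T^2\sum_m\Big(\sum_i\|v_i^m\|^p\Big)^{2/p}
\le T^2\Big(\sum_i\|v_i\|^p\Big)^{2/p}.
$$

Thus $Y$ has type $p$. By Theorem B and Hölder's inequality, (2) holds in $Y$ for every $m$ with $Mm^{1/q-1}$ in place of $\kappa$. For large $m$ this constant is less than $\kappa$, which contradicts the choice of the subspace $Y_m$. ∎

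### A.2. Proof of Lemma 4

Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$, and let

$$
\chi_\lambda(y)=e(\lambda y)\,\eta|\lambda|\,\chi(\eta|\lambda|y).
$$

Then $\hat\chi_\lambda=1$ on $I_\lambda$, so $\chi_\lambda*v=v$ for every $v\in Y_\lambda$. It follows that $\tau_{t/\lambda}v=(\tau_{t/\lambda}\chi_\lambda)*v$.

The map $t\mapsto\tau_{t/\lambda}\chi_\lambda$ is differentiable in $L^1(\mathbb R)$. The group $\tau_{t/\lambda}$ is therefore differentiable in operator norm on $Y_\lambda$, and equals $e^{tD}$ with $Dv=\lambda^{-1}\chi_\lambda'*v$. Finally,

$$
\|D-2\pi iI\|\le\|\lambda^{-1}\chi_\lambda'-2\pi i\chi_\lambda\|_1=\eta\|\chi'\|_1 .
$$

We may take $c_0=\max\{1,\|\chi'\|_1\}$. ∎

## References

[1] Ashlagi, Y., Livni, R., Moran, S. and Waknine, T. (2026). Margin in abstract spaces. Preprint.

[2] Ben-David, S., Eiron, N. and Simon, H. U. (2002). Limitations of learning via embeddings in Euclidean half spaces. *J. Mach. Learn. Res.* **3** 441–461.

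[3] Bourgain, J. (1982). A Hausdorff–Young inequality for B-convex Banach spaces. *Pacific J. Math.* **101** 255–262.

[4] Candès, E., Demanet, L. and Ying, L. (2009). A fast butterfly algorithm for the computation of Fourier integral operators. *Multiscale Model. Simul.* **7** 1727–1750.

[5] de Laat, T. and de la Salle, M. (2023). Actions of higher rank groups on uniformly convex Banach spaces. Preprint.

[6] de la Salle, M. (2016). Towards strong Banach property (T) for SL(3, ℝ). *Israel J. Math.* **211** 105–145.

[7] Der, R. and Lee, D. (2007). Large-margin classification in Banach spaces. In *Proc. 11th International Conference on Artificial Intelligence and Statistics* 91–98.

[8] Forster, J., Schmitt, N., Simon, H. U. and Suttorp, T. (2003). Estimating the optimal margins of embeddings in Euclidean half spaces. *Mach. Learn.* **51** 263–281.

[9] Gurvits, L. (2001). A note on a scale-sensitive dimension of linear bounded functionals in Banach spaces. *Theoret. Comput. Sci.* **261** 81–90.

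[10] Hoffmann-Jørgensen, J. and Pisier, G. (1976). The law of large numbers and the central limit theorem in Banach spaces. *Ann. Probab.* **4** 587–599.

[11] James, R. C. (1972). Some self-dual properties of normed linear spaces. In *Symposium on Infinite-Dimensional Topology. Ann. of Math. Studies* **69** 159–175.

[12] James, R. C. (1978). Nonreflexive spaces of type 2. *Israel J. Math.* **30** 1–13.

[13] Lafforgue, V. (2009). Propriété (T) renforcée banachique et transformation de Fourier rapide. *J. Topol. Anal.* **1** 191–206.

[14] Oppenheim, I. (2023). Banach property (T) for SL$_n$(ℤ) and its applications. *Invent. Math.* **234** 893–930.

[15] Pisier, G. (1973). Sur les espaces de Banach qui ne contiennent pas uniformément de $\ell^1_n$. *C. R. Acad. Sci. Paris Sér. A* **277** 991–994.

[16] Pisier, G. (1984). Remarques sur les classes de Vapnik–Červonenkis. *Ann. Inst. H. Poincaré Probab. Statist.* **20** 287–298.

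[17] Pisier, G. and Xu, Q. (1987). Random series in the real interpolation spaces between the spaces $v_p$. In *Geometrical Aspects of Functional Analysis. Lecture Notes in Math.* **1267** 185–209.

[18] Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* **16** 264–280.
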